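# Randomized Coordinate Fixed-Point Iterations: Last-Iterate Rates Under Cocoercivity and the Failure of $\mathcal O(1/K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The randomized block-coordinate Krasnoselskii–Mann iteration underlies many asynchronous and distributed algorithms. Its best iterate has squared residual $\mathcal O(1/K)$, but to our knowledge no rate is known for its *last* iterate without further regularity. We show that the last iterate converges polynomially, and that it is polynomially slower than the best iterate for every constant stepsize and every number of blocks $n\ge2$. For an $\ell$-cocoercive operator and any stepsize $\gamma<2/\ell$, we prove the rate $\mathcal O((n/(\gamma\ell K))^{\theta})$ with an explicit $\theta>1/2$. We then show that the worst-case exponent is $1-\Theta(\gamma\ell)$. For affine operators we determine the exponent exactly, as the solution of a scalar equation.

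## 1 INTRODUCTION

Many algorithms for convex optimization, monotone inclusions and games are averaged iterations of a nonexpansive map (Ryu and Yin, 2022). Equivalently, they apply Gradient Descent (GD), $x^{k+1}=x^k-\gamma F(x^k)$, with a cocoercive operator $F:\mathbb R^d\to\mathbb R^d$ to the problem

$$\text{find } x^*\in\mathbb R^d\quad\text{such that}\quad F(x^*)=0. \tag{VIP}$$

When the variable is large or is split among agents, one updates a single random block at a time. Let $P_1,\dots,P_n$ be the projections onto the coordinate blocks, and let $i_0,i_1,\dots$ be independent and uniform on $\{1,\dots,n\}$. The method is

$$x^{k+1}=x^k-\gamma P_{i_k}F(x^k). \tag{RC-GD}$$

This is the random sweeping iteration of Combettes and Pesquet (2015). It covers randomized ADMM (Iutzeler et al., 2013) and ARock without delays (Peng et al., 2016). It also describes gradient play in a cocoercive game where one random player moves per round.

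For GD, the rate $\|F(x^K)\|^2=\mathcal O(1/K)$ follows from two facts: the squared residuals are summable, and they do not increase. Gorbunov et al. (2022) carried this argument over to the extragradient method. They obtained the second fact from a weighted sum of interpolation inequalities between nearby iterates. For RC-GD the first fact is standard, but it controls only the best iterate or a randomly chosen one. This leaves a basic question:

> **Q1:** *Does the last iterate of RC-GD converge at a polynomial rate under cocoercivity alone?*

There are reasons to expect the full rate. The sampling noise is proportional to the residual, and it becomes relatively small as $\gamma\to0$. Moreover, the last iterate of SGD on smooth convex losses with a common minimizer was recently shown to have rate $1/K$ up to logarithms (Schliserman and Koren, 2026). So we also ask:

> **Q2:** *Does RC-GD keep the $\mathcal O(1/K)$ last-iterate rate, at least for small stepsizes or for affine operators?*

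We prove that the answer to Q1 is yes and the answer to Q2 is no.

### 1.1 Preliminaries

We assume that (VIP) has a solution $x^*$, that $n\ge2$, and that $0<\gamma\ell<2$. We write $R=\|x^0-x^*\|$.

**Definition 1.1 (Cocoercivity).** $F$ is $\ell$-cocoercive if for all $x,y$

$$\|F(x)-F(y)\|^2\le\ell\langle F(x)-F(y),x-y\rangle. \tag{1}$$

This is equivalent to nonexpansiveness of $\mathrm{Id}-\frac2\ell F$. All our exponents depend only on the *noise ratio*

$$m=\frac{\gamma\ell\,(n-1)}{2n-\gamma\ell}\in\Big[\frac{\gamma\ell}4,\frac{\gamma\ell}2\Big].$$

Note that $m\to1$ as $\gamma\ell\to2$.

**Measure of convergence.** We study $\mathbb E\|F(x^K)\|^2$, which is a multiple of the mean squared fixed-point residual. For fixed $n$ and $\gamma\ell$, let $\mathcal W_K$ be the supremum of $\mathbb E\|F(x^K)\|^2/(\ell R)^2$ over all dimensions, block partitions, $\ell$-cocoercive operators and starting points. Let $\mathcal W_K^{\rm aff}$ be the same supremum over affine operators.

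### 1.2 Contributions

- For every admissible stepsize we prove $\mathcal W_K=\mathcal O((n/(\gamma\ell K))^\theta)$ with an explicit $\theta>1/2$. The constant depends only on $m$ (Theorem 3.1).
- We prove $\mathcal W_K\le K^{-1/(1+50m)+o(1)}$ (Theorem 3.2). The certificate is a weighted sum of inequalities (1) between iterates that are up to order $\sqrt{K-k}$ steps apart.
- We prove $\mathcal W^{\rm aff}_K=K^{-1+\beta(m)/2+o(1)}$, where $\beta(m)\in[m/e,1)$ solves a scalar equation (Theorems 4.1 and 4.2). Hence $\mathcal O(1/K)$ fails for every constant stepsize, already with two blocks and a linear operator.
- Consequently, the loss in the exponent for general operators lies between $\gamma\ell/(8e)$ and $25\gamma\ell$, and it tends to $1/2$ as $\gamma\ell\to2$ (Corollary 4.1).

We do not determine the exact exponent for nonlinear operators at a given stepsize.

### 1.3 Related Work

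Almost sure convergence of RC-GD is due to Iutzeler et al. (2013) and Combettes and Pesquet (2015). Linear rates hold under additional contraction or growth assumptions (Peng et al., 2016; Combettes and Pesquet, 2019). Lin et al. (2020) study cocoercive games with relative noise. Their last-iterate rate is informative when the relative variance vanishes over time, whereas in RC-GD it is constant. Faster last-iterate rates are available for modified, accelerated methods (Tran-Dinh and Luo, 2023). Our subject is the unmodified iteration.

The closest recent results concern SGD under interpolation. Attia et al. (2025) and Garrigos et al. (2025) proved last-iterate bounds whose exponents deteriorate with the stepsize. That deterioration turned out to be an artifact of the analysis. The rate is $\mathcal O(1/K)$ for least squares (Dereziński and Dong, 2026b) and $\widetilde{\mathcal O}(1/K)$ for smooth convex losses (Schliserman and Koren, 2026). These results require every sampled operator to be the gradient of a convex function, so they do not cover RC-GD. In our setting the deterioration is real.

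We use several known ideas.

- Proofs by weighted interpolation inequalities come from performance estimation (Taylor et al., 2017; Ryu et al., 2020), which we use in the manner of Gorbunov et al. (2022). Our weights are chosen by hand.
- Weights on pairs of distant iterates resemble the multipliers of Zames and Falb (1968) and the comparison with past iterates of Shamir and Zhang (2013).
- Running two copies of a method on the same samples is the standard synchronous coupling.
- For $m=1/2$, the equation for $\beta$ is the continuous limit of a recursion that Dereziński and Dong (2026a) used as a non-tight upper bound for randomized Kaczmarz.
- Our lower bound accumulates contributions from all time scales, as Harvey et al. (2019) do for the subgradient method. It also uses a clock register in the spirit of Feynman (1985).

## 2 COCOERCIVITY AND RANDOM UPDATES

Replacing $(F,\gamma)$ by $(F/\ell,\gamma\ell)$, we take $\ell=1$ in all lemmas and proofs. Put

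$$a=\gamma/n\in(0,1),\qquad c=a(2-a),\qquad \Phi=\mathrm{Id}-aF,\qquad g_k=c\,\mathbb E\|F(x^k)\|^2.$$

Then RC-GD is a noisy version of GD:

$$x^{k+1}=\Phi(x^k)+\zeta^k,\qquad \zeta^k=a(\mathrm{Id}-nP_{i_k})F(x^k).$$

Given the past, $\zeta^k$ has mean zero and second moment $a^2(n-1)\|F(x^k)\|^2=mc\|F(x^k)\|^2$. In particular, $\mathbb E\|\zeta^k\|^2=mg_k$.

**Lemma 2.1.** *For all $x,y$ and a uniform index $i$,*

$$\|\Phi(x)-\Phi(y)\|^2\le\|x-y\|^2-c\|F(x)-F(y)\|^2, \tag{2}$$

$$\mathbb E\|x-y-\gamma P_i(F(x)-F(y))\|^2\le\|x-y\|^2-(1-m)c\|F(x)-F(y)\|^2. \tag{3}$$

*Consequently, $\mathbb E\|x^k-x^*\|^2\le R^2$ for all $k$, and*

$$\sum_{k\ge0}g_k\le\frac{R^2}{1-m}. \tag{4}$$

Inequality (4) is the known best-iterate guarantee. To reach the last iterate, we study the final window

$$S_H=\sum_{k=K-H+1}^Kg_k .$$

Inequality (3), applied to two time-shifted copies of the method, shows that $g_k$ cannot change quickly. So $g_K$ is controlled by a window average.

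**Lemma 2.2 (From windows to the last iterate).** *If $H$ is a power of two with $1/a\le H\le K/4$, then*

$$g_K\le100\left(\frac{S_H}H+\frac{49\,aHR^2}{(1-m)^2K}\right).$$

## 3 GENERAL COCOERCIVE OPERATORS

**A rate for every stepsize.** Start exact GD at $x^s$. Its residual does not increase, and RC-GD follows it up to a relative error $\sqrt m$. This prevents the sum (4) from concentrating at the end of the run.

**Lemma 3.1.** *Let $\mu=(1-\sqrt m)^2$. For $1\le H\le K$ we have $S_H\le(2H/K)^\mu R^2/(1-m)$.*

**Theorem 3.1 (Last-iterate convergence of RC-GD).** *Let $F$ be $\ell$-cocoercive and $0<\gamma<2/\ell$. For all $K\ge1$,*

$$\mathbb E\|F(x^K)\|^2\le\frac{10^4\,\ell^2R^2}{(1-m)^2}\left(\frac n{\gamma\ell K}\right)^{\frac1{2-\mu}},\qquad \mu=(1-\sqrt m)^2.$$

This answers Q1, with a bound that depends on $K$ only through the number of epochs $K/n$. Note that $1/(2-\mu)\ge1-2\sqrt m$. So for $K\ge3n$, the horizon-dependent stepsize $\gamma\ell=1/\log^2(K/n)$ gives the rate $\mathcal O(\ell^2R^2\,(n/K)\log^2(K/n))$.

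**The order of the loss.** For small stepsizes, Theorem 3.1 loses order $\sqrt m$ in the exponent. To improve this, we return to the reason why the residual of GD is monotone, namely inequality (1) for consecutive iterates. We now write it for iterates $h$ steps apart. Define

$$D(k,h)=\mathbb E\|x^k-x^{k-h}\|^2,\qquad q(k,h)=c\,\mathbb E\|F(x^k)-F(x^{k-h})\|^2.$$

**Lemma 3.2.** *For $k\ge h\ge1$,*

$$D(k+1,h)\le D(k,h)-q(k,h)+m(g_k+4g_{k-h}). \tag{5}$$

While the residual vector varies little, $D(k,h)$ is of order $h^2g_k$, and the noise term in (5) does not grow with $h$. So long lags reduce the relative cost of noise. They also blur the residual, and the term $-q(k,h)$ compensates for this as long as $ah^2\lesssim K-k$. Summing (5) over lags in this range gives the next result.

**Theorem 3.2 (Loss of order $m$).** *Let $F$ be $\ell$-cocoercive and $50m<b\le1$. There is $C=C(n,\gamma\ell,b)$ such that for all $K\ge1$*

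$$\mathbb E\|F(x^K)\|^2\le C\ell^2R^2K^{-1/(1+b)}.$$

## 4 AFFINE OPERATORS

Let $F(x)=A(x-x^*)$ and $\ell=1$. Cocoercivity places the spectrum of $A$ in the disk $|\lambda|^2\le\operatorname{Re}\lambda$. The following informal picture explains the results of this section.

A mode on the boundary circle loses a fraction $r=c|\lambda|^2$ of its squared norm per step, and this loss equals its contribution to $g_k$. A fraction $m$ of the loss returns as noise. Noise created $t$ steps before the end does most harm in a mode with $r$ of order $1/t$. If all noise is sent to the most harmful mode, its effect scales as $t^{b-1}$, where $m\Lambda(b)=1$ and

$$\Lambda(b)=\sup_{\rho>0}\int_0^1\rho e^{-\rho(1-\tau)}\tau^{b-1}\,d\tau .$$

**Lemma 4.1.** *For $m\in(0,1)$ there is a unique $\beta=\beta(m)\in(0,1)$ with $m\Lambda(\beta)=1$. We have $m\Lambda(b)>1$ for $0<b<\beta$ and $m\Lambda(b)<1$ for $b>\beta$. Moreover, $\beta\ge m/e$, $\beta/m\to1/e$ as $m\to0$, and $\beta\to1$ as $m\to1$.*

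**Upper bound.** A linear iteration cannot resolve time more finely than about $\sqrt K$ steps. The mechanism above therefore acts only for $\sqrt K\lesssim t\le K$, which halves the loss.

**Theorem 4.1 (Last-iterate convergence: affine case).** *For every $\varepsilon>0$, $\mathcal W_K^{\rm aff}=\mathcal O(K^{-1+\beta/2+\varepsilon})$.*

**Lower bound.** The operator and the blocks are fixed, while the most harmful mode depends on the remaining time. We resolve this by attaching a slowly moving clock to every mode. The blocks are chosen so that the position of the clock determines which mode receives the noise.

**Theorem 4.2 (Failure of the $\mathcal O(1/K)$ rate).** *Let $n\ge2$, $0<\gamma\ell<2$ and $\varepsilon>0$. For every sufficiently large $K$ there exist a linear $\ell$-cocoercive operator, a partition into $n$ blocks and a point $x^0\ne x^*$ such that*

$$\mathbb E\|F(x^K)\|^2\ge\ell^2R^2K^{-1+\beta/2-\varepsilon}.$$

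This answers Q2. The instance and its dimension depend on $K$. Combining the four theorems gives the following summary.

**Corollary 4.1.** *For fixed $n\ge2$ and $\gamma\ell\in(0,2)$,*

$$K^{-1+\beta/2+o(1)}=\mathcal W_K^{\rm aff}\le\mathcal W_K\le K^{-\theta+o(1)},\qquad\theta=\max\Big\{\frac1{2-\mu},\frac1{1+50m}\Big\}.$$

*Here $\gamma\ell/(8e)\le\beta/2\le1-\theta\le25\gamma\ell$, and both exponents tend to $1/2$ as $\gamma\ell\to2$.*

For example, take $\gamma=1/\ell$ and many blocks, so that $m\approx1/2$. Numerically $\beta(1/2)\approx0.25$, and the affine worst case is about $K^{-0.88}$.

## 5 CONCLUSION

Sampling blocks preserves the best-iterate rate of the Krasnoselskii–Mann iteration but changes its last-iterate exponent. We found the new exponent exactly for affine operators. For general operators we found the loss up to an absolute constant factor. The exact nonlinear exponent remains open, as does the effect of delayed updates.

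## References

- A. Attia, M. Schliserman, U. Sherman, T. Koren (2025). Fast last-iterate convergence of SGD in the smooth interpolation regime. arXiv:2507.11274.
- P. L. Combettes, J.-C. Pesquet (2015). Stochastic quasi-Fejér block-coordinate fixed point iterations with random sweeping. *SIAM J. Optim.*
- P. L. Combettes, J.-C. Pesquet (2019). Stochastic quasi-Fejér block-coordinate fixed point iterations with random sweeping II: mean-square and linear convergence. *Math. Program.*
- M. Dereziński, X. Dong (2026a). Last-iterate convergence of randomized Kaczmarz and SGD with greedy step size. arXiv:2604.09909.
- M. Dereziński, X. Dong (2026b). How AI settled the complexity of the oldest SGD algorithm. arXiv:2606.29593.
- R. Feynman (1985). Quantum mechanical computers. *Optics News*.
- G. Garrigos, D. Cortild, L. Ketels, J. Peypouquet (2025). Last-iterate complexity of SGD for convex and smooth stochastic problems. arXiv:2507.14122.
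- E. Gorbunov, N. Loizou, G. Gidel (2022). Extragradient method: $\mathcal O(1/K)$ last-iterate convergence for monotone variational inequalities and connections with cocoercivity. *AISTATS*.
- N. Harvey, C. Liaw, Y. Plan, S. Randhawa (2019). Tight analyses for non-smooth stochastic gradient descent. *COLT*.
- F. Iutzeler, P. Bianchi, P. Ciblat, W. Hachem (2013). Asynchronous distributed optimization using a randomized alternating direction method of multipliers. *CDC*.
- T. Lin, Z. Zhou, P. Mertikopoulos, M. Jordan (2020). Finite-time last-iterate convergence for multi-agent learning in games. *ICML*.
- Z. Peng, Y. Xu, M. Yan, W. Yin (2016). ARock: an algorithmic framework for asynchronous parallel coordinate updates. *SIAM J. Sci. Comput.*
- E. Ryu, A. Taylor, C. Bergeling, P. Giselsson (2020). Operator splitting performance estimation. *SIAM J. Optim.*
- E. Ryu, W. Yin (2022). *Large-Scale Convex Optimization*. Cambridge University Press.
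- M. Schliserman, T. Koren (2026). Near-optimal last-iterate convergence of SGD in the smooth interpolation regime. arXiv:2610.25469.
- O. Shamir, T. Zhang (2013). Stochastic gradient descent for non-smooth optimization. *ICML*.
- B. Sz.-Nagy (1953). Sur les contractions de l'espace de Hilbert. *Acta Sci. Math. (Szeged)*.
- A. Taylor, J. Hendrickx, F. Glineur (2017). Smooth strongly convex interpolation and exact worst-case performance of first-order methods. *Math. Program.*
- Q. Tran-Dinh, Y. Luo (2023). Randomized block-coordinate optimistic gradient algorithms for root-finding problems. arXiv:2301.03113.
- G. Zames, P. Falb (1968). Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM J. Control*.

## A BASIC FACTS

We have $a\le c\le2a$ and $c<1$. Set $\bar a=a^2/c\le a$. Since $F$ is $1$-Lipschitz, Lemma 2.1 gives $\mathbb E\|F(x^k)\|^2\le R^2$.

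Let $W(k,h)=\{k-h,\dots,k-1\}$, abbreviated $W$. Then

$$x^k-x^{k-h}=-a\sum_{j\in W}F(x^j)+\sum_{j\in W}\zeta^j.$$

The first sum on the right, including its factor $a$, has mean square at most $\bar ah\sum_Wg_j$. The second has mean square $m\sum_Wg_j$. Hence

$$D(k,h)\le2(ah+1)\sum_{j\in W}g_j. \tag{6}$$

Using the identity $\|\sum_Wv_j\|^2=h\sum_W\|v_j\|^2-\sum_{i<j}\|v_j-v_i\|^2$, and Cauchy–Schwarz for the cross term, we also get

$$D(k,h)=\bar ah\sum_{j\in W}g_j-\bar a\sum_{\substack{i,j\in W\\ i<j}}q(j,j-i)+e(k,h),\qquad|e(k,h)|\le3\sqrt h\sum_{j\in W}g_j. \tag{7}$$

We use one external theorem (Sz.-Nagy, 1953). For every contraction $N$ on a complex Hilbert space, there is a unitary $\widehat N$ on a larger space such that $p(N)$ is the compression of $p(\widehat N)$ for every polynomial $p$. With the spectral theorem, this gives, for polynomials $p_u$ and finitely many weights $w_u\ge0$,

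$$\sum_uw_u\|p_u(N)x\|^2\le\|x\|^2\sup_{|z|=1}\sum_uw_u|p_u(z)|^2. \tag{8}$$

## B PROOFS FOR SECTION 2

### B.1 Proof of Lemma 2.1

Expanding the square and applying (1) gives (2). The left side of (3) equals $\|\Phi(x)-\Phi(y)\|^2+mc\|F(x)-F(y)\|^2$, which gives (3). For the last claims, apply (3) to $(x^k,x^*)$ and sum over $k$. ∎

### B.2 Proof of Lemma 2.2

Fix an integer $h$ with $1/a\le h\le K/4$. Average (6) over the windows starting at $s=0,\dots,\lfloor K/2\rfloor$ and use (4). This gives some $s\le K/2$ with

$$\mathbb E\|x^{s+h}-x^s\|^2\le\frac{8ah^2R^2}{(1-m)K}.$$

Run RC-GD from $x^s$ and from $x^{s+h}$ with one common fresh sequence of indices. After $j$ steps, the two runs have the laws of $x^{s+j}$ and $x^{s+h+j}$. Summing (3) along these runs and using the triangle inequality in $L^2$, we obtain

$$\sum_{k\ge s}\big(\sqrt{g_{k+h}}-\sqrt{g_k}\big)^2\le\frac{8ah^2R^2}{(1-m)^2K}.$$

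Let $\alpha_h^2=S_h/h$, and let $\alpha_h'^2$ be the average of $g_k$ over $K-2h<k\le K-h$. By Minkowski's inequality,

$$|\alpha_h-\alpha_h'|\le\sqrt{8ah/K}\,\frac R{1-m}.$$

Also $\alpha_{2h}^2=(\alpha_h^2+\alpha_h'^2)/2$, so $\alpha_{2h}\ge\min\{\alpha_h,\alpha'_h\}$. Let $h_0$ be the power of two in $[1/a,2/a)$. Summing over the powers of two $h$ with $h_0\le h<H$ gives

$$\alpha_{h_0}\le\alpha_H+7\sqrt{aH/K}\,\frac R{1-m}.$$

For $K-h_0<j\le K$, Lipschitz continuity and (6) yield

$$g_K\le2g_j+2c\,\mathbb E\|x^K-x^j\|^2\le2g_j+24aS_{h_0}\le2g_j+48\alpha_{h_0}^2.$$

Averaging over $j$ gives $g_K\le50\alpha_{h_0}^2$, and the claim follows. ∎

## C PROOFS FOR SECTION 3

### C.1 Proof of Lemma 3.1

Fix $2\le t\le K+1$ and put $s=K-t+1$. Define $y^s=x^s$ and $y^{k+1}=\Phi(y^k)$. Applying (2) to $(y^k,y^{k+1})$ shows that $\|F(y^k)\|$ is nonincreasing. Applying it to $(x^k,y^k)$ gives

$$\mathbb E\|x^{k+1}-y^{k+1}\|^2\le\mathbb E\|x^k-y^k\|^2-c\,\mathbb E\|F(x^k)-F(y^k)\|^2+mg_k.$$

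Hence $c\sum_{k=s}^K\mathbb E\|F(x^k)-F(y^k)\|^2\le mS_t$. Minkowski's inequality now gives

$$\sqrt{S_t}\le\sqrt{tg_s}+\sqrt{mS_t}.$$

Since $g_s=S_t-S_{t-1}$, this means $S_{t-1}\le(1-\mu/t)S_t$. Therefore

$$S_H\le\Big(\frac{H+1}{K+2}\Big)^\mu S_{K+1},$$

and (4) completes the proof. ∎

### C.2 Proof of Theorem 3.1

Let $\tau=aK$. If $\tau<64$, the bound $\mathbb E\|F(x^K)\|^2\le R^2$ suffices. Otherwise set $\sigma=\tau^{(1-\mu)/(2-\mu)}\in[1,\sqrt\tau]$, and choose a power of two $H$ with $\sigma\le aH<2\sigma$. Then $1/a\le H\le K/4$. Lemmas 2.2 and 3.1 give

$$\mathbb E\|F(x^K)\|^2\le\frac{g_K}a\le\frac{100R^2}{(1-m)^2}\Big(2\sigma^{\mu-1}\tau^{-\mu}+98\,\frac\sigma\tau\Big)=\frac{10^4R^2}{(1-m)^2}\,\tau^{-1/(2-\mu)}.\qquad∎$$

### C.3 Proof of Lemma 3.2

Let $j=k-h$. The martingale property of the noise gives

$$D(k+1,h)=\mathbb E\|\Phi(x^k)-\Phi(x^j)\|^2+mg_k+mg_j-2\,\mathbb E\langle\zeta^j,\Phi(x^k)\rangle.$$

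By (2), the first term is at most $D(k,h)-q(k,h)$.

Let $\tilde x$ be the run in which $i_j$ is replaced by an independent copy and all other indices are kept. Then $\mathbb E\langle\zeta^j,\Phi(\tilde x^k)\rangle=0$. By (2) and (3),

$$\mathbb E\|\Phi(x^k)-\Phi(\tilde x^k)\|^2\le\mathbb E\|x^{j+1}-\tilde x^{j+1}\|^2=2mg_j.$$

Thus $|\mathbb E\langle\zeta^j,\Phi(x^k)\rangle|\le\sqrt2\,mg_j$. Since $1+2\sqrt2\le4$, inequality (5) follows. ∎

### C.4 Proof of Theorem 3.2

We prove that

$$S_H\le C(H/K)^{1-b}R^2\qquad(1\le H\le K/4). \tag{9}$$

The argument of Section C.2, with $1-b$ in place of $\mu$, then gives the theorem.

The proof has a large parameter $t_0$, which will be fixed depending only on $n,\gamma,b$. Below, $o(1)$ tends to zero as $t_0\to\infty$, uniformly in the time indices and in $K$. Constants in $\mathcal O(\cdot)$ may depend on $n,\gamma,b,t_0$. We may assume that $K$ is large.

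**The weights.** For real $s\ge0$, put $u=K-s$ and

$$t(s)=t_0+\frac{u+\sqrt{u^2+t_0^2}}2,\qquad L(s)=\sqrt{\frac{t(s)}{\bar a}},\qquad\psi(s)=\exp\Big(-b\int_0^s\frac{dr}{t(r)}\Big),\qquad\omega=\frac\psi t.$$

Then $t\ge t_0$, $-1\le t'\le0$ and $|t''|\le1/t$. In particular, $L$ is nonincreasing. On an interval $[j,j+L(j)]$, the functions $t,L,\psi,\omega$ change by factors $1+o(1)$, and $t'$ changes by $o(1)$. We write $L_j=L(j)$ and $\omega_j=\omega(j)$. Define

$$\pi(s,h)=\psi(s)L(s)^{-3}\big(1-h/L(s)\big)_+^2,\qquad\delta(k,h)=\pi(k,h)-\pi(k-1,h).$$

Differentiation gives $\partial_s\pi(s,h)=\omega L^{-3}\kappa(s,h/L)$, where

$$\kappa(s,y)=(1-y)_+\Big[-b(1-y)+\tfrac12t'(s)(5y-3)\Big].$$

The two properties we need are

$$|\kappa(s,y)|\le\tfrac52(1-y)_+,\qquad\int_0^1y^2\kappa(s,y)\,dy=-\frac b{30}. \tag{10}$$

If $j\in W(k,h)$ and $\delta(k,h)\ne0$, then $h<L_j$ and $[k-1,k]\subset[j,j+L_j]$. So for large $t_0$,

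$$|\delta(k,h)|\le3\omega_jL_j^{-3}(1-h/L_j)_+\qquad(j\in W(k,h)). \tag{11}$$

**The weighted sum.** All lags that occur are smaller than $L_0=\mathcal O(\sqrt K)$. For $j\le K/2$ we have $\omega_j\le2/K$ and $L_j^{-3}=\mathcal O(K^{-3/2})$. Averaging over integers in $[K/4,K/2]$ and using (4) and (6), we find $k_0$ in this range with

$$\sum_h\pi(k_0,h)D(k_0,h)=\mathcal O(R^2/K).$$

Put

$$\Sigma=\sum_{j\ge k_0}\omega_jg_j,\qquad Q=\sum_{k\ge k_0}\sum_{h\ge1}\pi(k,h)q(k,h).$$

All series converge absolutely, because $\psi$ eventually decays exponentially. Multiply (5) by $\pi(k,h)$ and sum by parts:

$$Q\le\mathcal O(R^2/K)+\sum_{k>k_0}\sum_h\delta(k,h)D(k,h)+m\sum_{k\ge k_0}\sum_h\pi(k,h)(g_k+4g_{k-h}). \tag{12}$$

We substitute (7) for $D(k,h)$ and estimate the four resulting parts.

1. *Main term of (7).* For $j\ge k_0$, the coefficient of $g_j$ is
$$\bar a\sum_hh\int_j^{j+h}\partial_s\pi(s,h)\,ds=\bar a\,\omega_j\Big(-\frac b{30}+o(1)\Big).$$
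This follows from slow variation, a Riemann sum and (10).

2. *Remainder $e(k,h)$.* Each $j$ lies in $h$ windows of length $h$. By (11), the coefficient of $g_j$ is at most $9\omega_jL_j^{-1/2}=o(1)\,\omega_j$.

3. *Terms in $q$.* A pair $(j-h',j)$ lies in $h-h'$ windows of length $h>h'$. By (11), the coefficient of $q(j,h')$ has absolute value at most
$$3\bar a\omega_jL_j^{-4}\sum_{h'<h<L_j}(h-h')(L_j-h)\le\bar a\omega_jL_j^{-1}(1-h'/L_j)_+^3\le\pi(j,h').$$
The last step uses $\bar aL_j^2=t(j)$. So the terms with $j\ge k_0$ sum to at most $Q$.

4. *Noise.* We have $\sum_h\pi(j,h)\le\bar a\omega_j/3$ and $\sum_h\pi(j+h,h)\le(1+o(1))\bar a\omega_j/3$. So the coefficient of $g_j$ is at most $(5/3+o(1))m\bar a\omega_j$.

It remains to account for indices $j<k_0$. In parts 1, 2 and 4, their coefficients are $\mathcal O(\omega_j)=\mathcal O(1/K)$. In part 3, use $q(j,h')\le2g_j+2g_{j-h'}$, $\pi(j,h')=\mathcal O(K^{-3/2})$ and $h'<L_0$. By (4), all these terms together contribute $\mathcal O(R^2/K)$.

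After cancelling $Q$, inequality (12) becomes

$$\bar a\Big(\frac b{30}-\frac{5m}3-o(1)\Big)\Sigma\le\mathcal O(R^2/K).$$

Since $b>50m$, we can fix $t_0$ so that the bracket is positive. Thus $\Sigma=\mathcal O(R^2/K)$.

For $s\le K$ we have $K-s+t_0\le t(s)\le\frac32(K-s+t_0)$. Hence, for $k\le K$,

$$\omega_k\ge\tfrac23(K-k+t_0)^{b-1}(K+t_0)^{-b}.$$

Keeping only the indices $K-H<k\le K$ in $\Sigma$ proves (9). ∎

## D PROOFS FOR SECTION 4

### D.1 Proof of Lemma 4.1

For $b\ge1$ we have $\Lambda(b)\le1$, with equality at $b=1$. For $b\le1$, take $\rho=1$ to get a lower bound, and split the integral at $\epsilon\in(0,1)$ to get an upper bound:

$$\frac1{eb}\le\Lambda(b)\le\frac1{e(1-\epsilon)b}+\frac1\epsilon. \tag{13}$$

So $\Lambda$ is a finite supremum of convex nonincreasing functions on $(0,\infty)$. It is therefore continuous, convex and nonincreasing.

For $b<1$ we have $\tau^{b-1}\ge1+(1-b)(1-\tau)$. The integral defining $\Lambda(b)$ is then at least

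$$1-e^{-\rho}+(1-b)\frac{1-(1+\rho)e^{-\rho}}\rho,$$

which exceeds $1$ for large $\rho$. By convexity, $\Lambda$ decreases strictly from $\infty$ to $1$ on $(0,1]$. All claims follow from this and (13). ∎

### D.2 Proof of Theorem 4.1

Translate so that $x^*=0$, and let $B=I-aA$. Fix $b\in(\beta,1)$.

**Step 1: window sums.** Orthogonality of martingale increments gives

$$g_k=c\|AB^kx^0\|^2+\sum_{j<k}c\,\mathbb E\|AB^{k-1-j}\zeta^j\|^2. \tag{14}$$

Choose $t_0\ge1$ so that $\Lambda'=(1+1/t_0)\Lambda(b)$ satisfies $m\Lambda'<1$. Let $w_k=(K-k+t_0)^{b-1}$ for $-1\le k\le K$.

Fix $j\ge-1$, put $t=K-j+t_0$, and let $r=1-e^{-\sigma}\in[0,1)$. For $1\le u\le K-j$,

$$r(1-r)^{u-1}=\int_{u-1}^u\sigma e^{-\sigma s}\,ds .$$

For $s\in[u-1,u]$ we also have $w_{j+u}\le(1+1/t_0)(t-s)^{b-1}$. Therefore

$$\sum_{u=1}^{K-j}w_{j+u}\,r(1-r)^{u-1}\le\Big(1+\frac1{t_0}\Big)\int_0^t\sigma e^{-\sigma s}(t-s)^{b-1}ds\le\Lambda'w_j.$$

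Now apply (8) to the contraction $N=I-2A$. If $|z|=1$ and $\lambda=(1-z)/2$, then $|1-a\lambda|^2=1-r$ with $r=c|\lambda|^2<1$. It follows that for every vector $x$,

$$\sum_{k=j+1}^Kw_k\,c\|AB^{k-1-j}x\|^2\le\Lambda'w_j\|x\|^2.$$

Inserting this in (14) gives

$$\sum_{k=0}^Kw_kg_k\le\Lambda'w_{-1}R^2+m\Lambda'\sum_{j=0}^Kw_jg_j.$$

Since $m\Lambda'<1$, we conclude that

$$S_H=\mathcal O\big((H/K)^{1-b}R^2\big)\qquad(1\le H\le K). \tag{15}$$

**Step 2: smoothness on the scale $\sqrt K$.** Let $G=\gamma P_iA$ with $i$ uniform. On symmetric matrices with the trace norm, define

$$\mathcal M(X)=\mathbb E[(I-G)X(I-G)^\top].$$

Then $g_k=c\operatorname{Tr}(A\,\mathcal M^k(x^0x^{0\top})A^\top)$, and the functional $X\mapsto c\operatorname{Tr}(AXA^\top)$ has norm at most one.

Put $\xi=\frac12+\frac1\gamma>1$ and $\mathcal N=\mathrm{Id}+\xi(\mathcal M-\mathrm{Id})$. Expanding gives

$$\mathcal N(X)=\mathbb E[(I-\xi G)X(I-\xi G)^\top]-\xi(\xi-1)\,\mathbb E[GXG^\top].$$

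Since $(2\xi-1)\gamma=2$, cocoercivity yields

$$\|\mathcal N(xx^\top)\|_1\le\|x\|^2-2\xi a\langle Ax,x\rangle+\xi(2\xi-1)a\gamma\|Ax\|^2\le\|x\|^2.$$

By spectral decomposition, $\mathcal N$ is a contraction. Also $\mathcal M=(1-p)\mathrm{Id}+p\mathcal N$ with $p=1/\xi\in(0,1)$.

Expand $\mathcal M^k$ binomially. By unimodality of the binomial distribution,

$$\|\mathcal M^k(\mathrm{Id}-\mathcal M)\|\le2p\max_j\binom kjp^j(1-p)^{k-j}=\mathcal O(k^{-1/2}).$$

Consequently $\|\mathcal M^k(\mathrm{Id}-\mathcal M^h)\|=\mathcal O(h/\sqrt k)$.

Fix $\epsilon\in(0,1/2)$, and let $J=\lceil1/\epsilon\rceil$ and $H=\lfloor K^{1/2-\epsilon}\rfloor$. For large $K$ and $1\le h\le H$, split $\mathcal M^{K-Jh}(\mathrm{Id}-\mathcal M^h)^J$ into $J$ factors of the above form, each with $k$ of order $K$. This gives

$$\Big|\sum_{i=0}^J(-1)^i\binom Jig_{K-ih}\Big|=\mathcal O\big((H/\sqrt K)^JR^2\big)=\mathcal O(R^2/K).$$

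Isolate $g_K$, average over $h=1,\dots,H$, and use (15):

$$g_K\le\frac{2^JJ}HS_{JH+1}+\mathcal O(R^2/K)=\mathcal O(K^{-1+b/2+\epsilon}R^2).$$

Choosing $b$ close to $\beta$ and $\epsilon$ small proves the theorem. ∎

### D.3 Proof of Theorem 4.2

We work in a complex space and regard it as a real space of twice the dimension. Any orthogonal decomposition into $n$ subspaces is a partition into coordinate blocks in a suitable orthonormal basis.

Fix $b\in(0,\beta)$ and $\epsilon\in(0,1/10)$. Since $m\Lambda(b)>1$, there are $\rho,\eta>0$ and $\delta\in(0,1/2)$ such that $m'=m/(1+\eta)$ satisfies

$$m'\int_\delta^{1-\delta}\rho e^{-\rho(1-\tau)}\tau^{b-1}\,d\tau>1. \tag{16}$$

All asymptotic notation below refers to $K\to\infty$ with these parameters fixed. Set

$$h=K^{1/2+\epsilon},\quad\nu=\lceil K^\epsilon\rceil,\quad L=h\nu^2,\quad T=K^{1/2+4\epsilon},\quad N=\nu^2\Big\lceil\frac{K+1}L\Big\rceil .$$

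Note that $L=o(T)$ and $T=o(K)$.

**Step 1: the clock.** Let $e_0,\dots,e_{N-1}$ be the standard basis of $\mathbb C^N$. Define a unitary $U$ on the Fourier basis by

$$\varphi_l=N^{-1/2}\sum_pe^{2\pi\mathrm ilp/N}e_p,\qquad U\varphi_l=e^{-2\pi\mathrm il/(Nh)}\varphi_l\qquad(0\le l<N).$$

Then $\|U-I\|\le2\pi/h$.

Divide the positions into *slots*: slot $s$ consists of the positions $s\nu^2\le p<(s+1)\nu^2$. Let $\Pi_s$ be the projection onto slot $s$. Call a time $k\le K$ *regular* if

$$k/h\in[s\nu^2+\nu,\ (s+1)\nu^2-\nu]$$

for some $s$, which we denote by $s(k)$.

The $p$-th coordinate of $U^ke_0$ is $N^{-1}\sum_le^{2\pi\mathrm il(p-k/h)/N}$. Its modulus is at most $1/(2\operatorname{dist}(p,k/h))$, where the distance is taken in $\mathbb R/N\mathbb Z$. So for regular $k$,

$$\|(I-\Pi_{s(k)})U^ke_0\|^2\le2\sum_{i\ge0}\frac1{4(\nu+i)^2}\le\frac1\nu. \tag{17}$$

**Step 2: the operator.** A *word* is a sequence $w=((s_1,l_1),\dots,(s_J,l_J))$ of slots $s_1<\dots<s_J$ and labels $l_j\in\{1,\dots,n-1\}$. The empty word is allowed. The space is $\bigoplus_w\mathbb C^N$, with basis $e_{w,p}$. Assign rates

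$$r_\emptyset=\frac\rho{K+1},\qquad r_w=\frac\rho{\max\{K+1-s_JL,\ L\}}\quad(w\ne\emptyset).$$

All rates lie in $[\rho/(K+1),\rho/L]$.

Choose $z_w\in\mathbb C$, and put $\lambda_w=(1-z_w)/a$, so that

$$|z_w|^2=1-r_w,\qquad c|\lambda_w|^2=\frac{r_w}{1+\eta}.$$

This is possible for large $K$. Indeed, on the circle $|z|^2=1-r$, the quantity $|1-z|$ takes every value in $[r,1]$, and the required value has order $\sqrt r$.

Define

$$A_w=\frac{I-z_wU}a,\qquad A=\bigoplus_wA_w,\qquad B=I-aA=\bigoplus_wz_wU.$$

Since $|\lambda_w|$ is at least of order $K^{-1/2}$,

$$\|A_w-\lambda_wU\|=\frac{\|I-U\|}a=\mathcal O(K^{-\epsilon})\,|\lambda_w|. \tag{18}$$

Hence $c\|A_w\|^2\le r_w$ for large $K$. Expanding the identity $\|(I-aA_w)x\|^2=(1-r_w)\|x\|^2$, we get

$$2a\operatorname{Re}\langle A_wx,x\rangle=r_w\|x\|^2+a^2\|A_wx\|^2\ge(c+a^2)\|A_wx\|^2=2a\|A_wx\|^2.$$

So $F(x)=Ax$ is $1$-cocoercive. Take $x^*=0$ and $x^0=e_{\emptyset,0}$, so that $R=1$.

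**Step 3: the blocks.** For every word $w$, every slot $s$ larger than all slots in $w$, and every position $p$ in slot $s$, form the cycle

$$e_{w,p}\mapsto e_{w(s,1),p}\mapsto\dots\mapsto e_{w(s,n-1),p}\mapsto e_{w,p}.$$

Here $w(s,l)$ denotes $w$ with the letter $(s,l)$ appended. These cycles are disjoint. Let $V$ be the permutation that they define, fixing all other basis vectors. Then $V^n=I$.

With $\chi=e^{2\pi\mathrm i/n}$, let

$$P_i=\frac1n\sum_{l=0}^{n-1}\chi^{-il}V^l\qquad(i=1,\dots,n).$$

These are the spectral projections of $V$, so they give an orthogonal decomposition into $n$ blocks. The noise is

$$\zeta^k=-a\sum_{l=1}^{n-1}\chi^{-i_kl}V^lAx^k.$$

Its scalar coefficients are centered and uncorrelated. Therefore $M_k=\mathbb E[x^k(x^k)^*]$ satisfies

$$M_{k+1}=BM_kB^*+a^2\sum_{l=1}^{n-1}V^lAM_kA^*V^{-l}.$$

Unrolling this recursion gives

$$g_K=c\sum a^{2J}\big\|AB^{u_J}V^{l_J}AB^{u_{J-1}}\cdots V^{l_1}AB^{u_0}x^0\big\|^2. \tag{19}$$

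The sum runs over $J\ge0$, times $0=k_0<k_1<\dots<k_{J+1}=K+1$, and labels $l_1,\dots,l_J$. The exponents are $u_j=k_{j+1}-k_j-1$.

**Step 4: selected terms.** Put $t_j=K+1-k_j$. Call a sequence of times *admissible* if $t_J\le T$ and, for each $j<J$,

$$t_j>T,\qquad k_{j+1}\text{ is regular},\qquad\delta t_j\le t_{j+1}\le(1-\delta)t_j.$$

For such a sequence, $J=\mathcal O(\log K)$. Also $k_{j+1}-k_j\ge\delta T>L$ for $j<J$, so the slots $s(k_1),\dots,s(k_J)$ increase strictly. Let $w_j$ be the word formed by the first $j$ pairs $(s(k_i),l_i)$.

The operators $A$ and $B$ preserve words, and each $V^l$ increases the length of a word by at most one. To reach $w_J$, every application of $V^{l_j}$ must therefore append the corresponding letter. So the $w_J$-component of the vector in (19) is exactly

$$\Big(\prod_{j=0}^J\lambda_{w_j}z_{w_j}^{u_j}\Big)\,Z_J\Pi_{s(k_J)}Z_{J-1}\cdots\Pi_{s(k_1)}Z_0e_0,\qquad Z_j=\lambda_{w_j}^{-1}A_{w_j}U^{u_j}.$$

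By (18), $\|Z_j-U^{u_j+1}\|=\mathcal O(K^{-\epsilon})$. Let $d_j$ be the distance between $\Pi_{s(k_j)}Z_{j-1}\cdots\Pi_{s(k_1)}Z_0e_0$ and $U^{k_j}e_0$, with $d_0=0$. By (17),

$$d_{j+1}\le(1+\mathcal O(K^{-\epsilon}))\,d_j+\mathcal O(K^{-\epsilon/2}).$$

Since $J=\mathcal O(\log K)$, we get $d_J=o(1)$. Hence $Z_J\Pi_{s(k_J)}\cdots Z_0e_0$ has squared norm at least $1/2$, uniformly over admissible sequences.

The rate $r_{w_j}$ depends only on $k_j$, and we denote it by $r(k_j)$. Sum over the $(n-1)^J$ choices of labels, and use $a^2(n-1)=mc$. Then (19) gives

$$g_K\ge\frac1{2(1+\eta)}\sum_{\text{admissible}}(m')^J\prod_{j=0}^Jr(k_j)\big(1-r(k_j)\big)^{u_j}. \tag{20}$$

**Step 5: summation.** Let $k$ be zero or regular, with $t=K+1-k>\delta T$. Since $L=o(T)$, we have $r(k)=(1+o(1))\rho/t$ uniformly in such $k$.

Write $r=r(k)$. Define $Y(k)=r(1-r)^{t-1}$ if $t\le T$, and otherwise

$$Y(k)=m'\sum_{k'}r(1-r)^{k'-k-1}\,Y(k').$$

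Here $k'$ ranges over the regular times for which $t'=K+1-k'$ lies in $[\delta t,(1-\delta)t]$. The sum in (20) equals $Y(0)$.

We claim that for large $K$

$$Y(k)\ge c_0T^{-b}t^{b-1},\qquad c_0=\rho e^{-\rho}/2,$$

and we argue by induction on $t$.

If $t\le T$, then $Y(k)=(1+o(1))\rho e^{-\rho}/t\ge c_0/t\ge c_0T^{-b}t^{b-1}$.

If $t>T$, the number of irregular times in the summation range is at most $(t/L+2)(2h\nu+1)=o(t)$. The induction hypothesis and a Riemann sum therefore give

$$Y(k)\ge c_0T^{-b}t^{b-1}\Big(m'\int_\delta^{1-\delta}\rho e^{-\rho(1-\tau)}\tau^{b-1}\,d\tau+o(1)\Big),$$

with $o(1)$ uniform in $k$. By (16), the bracket is at least $1$ for large $K$. This proves the claim.

Taking $k=0$ and using $c<1$, we obtain

$$\mathbb E\|F(x^K)\|^2\ge g_K\ge\frac{c_0}{2(1+\eta)}\,T^{-b}(K+1)^{b-1}=\Omega\big(K^{-1+b/2-4\epsilon}\big).$$

Choose $b$ and $\epsilon$ so that $(\beta-b)/2+4\epsilon<\varepsilon$. The theorem follows. ∎
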